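\documentclass[letterpaper,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\DC}{\check{D}}
\newcommand{\ti}[1]{\tilde{#1}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\gr}{Gr}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Quantum potentials and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

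\begin{abstract}
  We give an elementary proof of the Cattani--Fernandez correspondence
  between quantum potentials on framed Frobenius modules and maximally
  unipotent, Hodge-Tate degenerations of polarized Hodge structure.
  The Hodge-Riemann relations are obtained along rays by rescaling,
  and on a full punctured neighborhood of the boundary point by the
  maximum principle.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

On a Calabi-Yau manifold, quantum multiplication by divisor classes
defines a flat connection, which underlies Morrison's $A$-model
variation of Hodge structure \cite{Mo}. Deligne \cite{De} showed how
data of this kind arise from variations whose limiting mixed Hodge
structure is of Hodge-Tate type. An equivalence between potentials and
variations was proved by Pearlstein \cite{Pe} in weight three, and by
Cattani and Fernandez in weight four \cite{CF1} and then in every
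weight \cite[Theorem~4.1]{CF2}. Its relation to opposite filtrations
and Frobenius manifolds is studied in \cite{FP,Re}.

The hard point in this equivalence is positivity. A potential yields a
horizontal family of filtrations, and one must show that they are
polarized Hodge structures whenever all the parameters $\im z_j$ are
large, whatever their ratios. In \cite{CF2} this comes from the general
theory of degenerations in several variables: a polarized mixed Hodge
structure gives a nilpotent orbit \cite[Proposition~4.66]{CKS}, and a
horizontal perturbation of a nilpotent orbit is a period map
\cite[Theorem~2.8]{CK2}. A direct argument is known along a fixed
K\"ahler direction; see Iritani \cite[Theorem~3.9]{Ir}.

We prove the theorem of Cattani and Fernandez, in all weights and any
number of variables, without these results. Along a ray inside the
cone, rescaling by the grading reduces positivity to linear algebra.
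Now consider all such rays issuing from one point. On each ray where
positivity holds, the maximum principle bounds the product of the Gram
determinants of the Hodge bundles from below, by a constant that does
not depend on the ray. So these rays form a set that is both open and
closed, and positivity holds on all of them. The relative sizes of the
variables never enter. The classical theorems on degenerations are
used only to define the limiting mixed Hodge structure that appears in
the statement.

This continuity argument is the main contribution of the paper. Its
ingredients are old. The rescaling is familiar from \cite{Sc} and is
close to the argument of \cite{Ir}. The subharmonicity is Griffiths'
curvature computation \cite{Gr}, a form of the horizontal
pseudoconvexity of period domains \cite{GS}. The passage from rays to a
cone is modeled on the convexity of pseudoconvex tube domains. The
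algebraic half of the proof is a shortened version of the constructions
in \cite{De,Pe,CF1,CF2}. There we work only with the first graded
component of the period matrix, which determines both the canonical
coordinates and the potential. The computations with the second
component in \cite{CF2} are not needed.

Section~\ref{sec:hodge} fixes conventions. In
Section~\ref{sec:degenerations} we classify the relevant horizontal
maps and prove the positivity statement, Theorem~\ref{th:positivity}.
Section~\ref{sec:frobenius} rewrites quantum potentials as matrices,
and Section~\ref{sec:correspondence} contains the main result,
Theorem~\ref{th:main}. The $A$-model variation is identified in
Section~\ref{sec:a_model}.

\section{Hodge theory preliminaries}
\label{sec:hodge}

Let $V$ be a finite-dimensional complex vector space with a real form
$V_\R$, let $k\geq 1$, and let $Q$ be a real, nondegenerate,
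$(-1)^k$-symmetric form on $V$. Put $h(u,v):=i^{-k}Q(u,\bar v)$, a
Hermitian form. Let $\DC$ be the space of filtrations
$V=F^0\supset\dots\supset F^{k+1}=0$, of given dimensions, in which
$F^{k-p+1}$ is the $Q$-orthogonal of $F^p$.

Call $F\in\DC$ \emph{nondegenerate} if $h$ is nondegenerate on every
$F^p$. This says that $F$ is a Hodge filtration of weight $k$. Its
Hodge components are the $h$-orthogonal complements $H^p$ of $F^{p+1}$
in $F^p$. The \emph{period domain} $D$ consists of the nondegenerate
$F$ for which $(-1)^ph$ is positive definite on each $H^p$. It is
preserved by $G_\R:=\aut(V_\R,Q)$. On the open set of nondegenerate
filtrations the $H^p$ vary continuously and the signatures of
$h|_{H^p}$ are locally constant. Hence $D$ is open in $\DC$, and
\begin{equation}
  \label{eq:closed}
  \text{a nondegenerate limit of points of $D$ belongs to $D$.}
\end{equation}

A holomorphic map to $\DC$ is \emph{horizontal} if, for every $p$, the
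derivatives of holomorphic sections of $F^p$ lie in $F^{p-1}$. The
following lemma is due to Griffiths \cite{Gr}.

\begin{lemma}
  \label{le:subharmonic}
  Let $F(\zeta)$ be a horizontal curve in $D$ and $\{v_a(\zeta)\}$ a
  holomorphic frame of $F^p(\zeta)$. Then $-\log|\det h(v_a,v_b)|$ is
  subharmonic.
\end{lemma}

\begin{proof}
  We compute at $\zeta=0$. A holomorphic change of frame adds a
  harmonic function. So we may assume that the $v_a(0)$ are
  $h$-orthogonal and that each lies in some $H^s$, $s\geq p$. After
  replacing $v_a$ by $v_a-\zeta\sum_b c_{ab}v_b$ for suitable
  constants, we may also assume that each $v_a'(0)$ is $h$-orthogonal
  to $F^p(0)$. The first derivatives of $M:=(h(v_a,v_b))$ then vanish
  at $0$, so at that point
  \begin{equation*}
    \partial_\zeta\partial_{\bar\zeta}\log|\det M|
    \ =\ \tr\bigl(M^{-1}\partial_\zeta\partial_{\bar\zeta}M\bigr)
    \ =\ \sum_a\frac{h(v_a',v_a')}{h(v_a,v_a)}.
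  \end{equation*}
  If $v_a(0)\in H^s$, horizontality gives $v_a'(0)\in
  F^{s-1}(0)+F^p(0)$. Thus $v_a'(0)=0$ for $s>p$, and $v_a'(0)\in
  H^{p-1}$ for $s=p$. Since $h$ has opposite signs on $H^p$ and
  $H^{p-1}$, every term of the sum is $\leq 0$.
\end{proof}

For $z\in\C^r$ write $q_j:=e^{2\pi iz_j}$ and
$\partial_j:=\partial/\partial z_j$. Let $\mm$ be the space of
convergent power series in $q$ without constant term, viewed as
functions of $z$, and put $\CC:=\R_{>0}^r$. We write $\im z\gg0$ when
every $\im z_j$ exceeds some constant.

Consider a polarized variation of Hodge structure with unipotent
monodromy near the origin of the punctured polydisk $(\Delta^*)^r$,
and let $V$ be its space of multivalued flat sections. The variation
amounts to commuting, real, nilpotent, $Q$-skew operators
$N_1,\dots,N_r$, and a horizontal map $\Phi(z)\in D$ defined for $\im
z\gg 0$, such that
\begin{equation*}
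  \Phi(z+n)\ =\ e^{N(n)}\Phi(z)\quad (n\in\Z^r),
  \qquad\text{where } N(z):=\sum_j z_jN_j .
\end{equation*}
Its \emph{limiting mixed Hodge structure} $(W,F)$ is defined by the
following facts \cite{Sc,CK1}.
\begin{enumerate}
\item $\Phi(z)=e^{N(z)}\Psi(q)$, where $\Psi$ is a $\DC$-valued map
  holomorphic at $q=0$. One sets $F:=\Psi(0)$.
\item For $y\in\CC$, let $W$ be the unique increasing filtration with
  $N(y)W_l\subset W_{l-2}$ and
  $N(y)^l\colon\gr^W_{k+l}\cong\gr^W_{k-l}$ for $l\geq0$. It does not
  depend on $y$, and $Q(W_a,W_b)=0$ for $a+b<2k$.
\item $(W,F)$ is a mixed Hodge structure, and the $N_j$ are morphisms
  of type $(-1,-1)$.
\end{enumerate}
The limit is of \emph{Hodge-Tate type and split over $\R$} if
$F^p=\oplus_{a\geq p}I^{a,a}$ and $W_l=\oplus_{2a\leq l}I^{a,a}$ for
real subspaces $I^{a,a}$. In this case the origin is a \emph{maximally
  unipotent boundary point} if $I^{k,k}$ is a line $\C e$ and
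$N_1e,\dots,N_re$ is a basis of $I^{k-1,k-1}$.

A coordinate change $q_j\mapsto q_je^{2\pi i\gamma_j(q)}$, that is,
$z\mapsto z+\gamma(q)$, replaces $F$ by $e^{-N(\gamma(0))}F$. At a
maximally unipotent point it therefore preserves the limit exactly when
\begin{equation}
  \label{eq:change}
  z_j\ \mapsto\ z_j+\gamma_j(q)\qquad\text{with all }\gamma_j\in\mm .
\end{equation}
These substitutions form a group. The limit is part of our data, so two
variations define the same \emph{germ} if they agree near the origin
after a substitution \eqref{eq:change}. This is the identification
implicit in the use of canonical coordinates in \cite{CF2}.

\section{Hodge-Tate degenerations}
\label{sec:degenerations}

Throughout this section $V=\oplus_{p=0}^kV_{2p}$ is a real grading with
$Q(V_{2p},V_{2p'})=0$ for $p+p'\neq k$, and $N_1,\dots,N_r$ are
commuting, real, $Q$-skew operators of degree $2$. We let $F\in\DC$ be
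the filtration $F^a:=\oplus_{p\leq k-a}V_{2p}$.

A \emph{horizontal germ} is a horizontal map $\Phi(z)=e^{N(z)}\Psi(q)$,
where $\Psi\colon(\C^r,0)\to(\DC,F)$ is a holomorphic germ. We first
classify horizontal germs, and then decide when they take values in
$D$.

\begin{lemma}
  \label{le:poincare}
  A closed form $\sum_jf_j\,dz_j$ with $f_j\in\mm$ equals $df$ for a
  unique $f\in\mm$.
\end{lemma}

\begin{proof}
  The operator $\partial:=\sum_j\partial_j$ multiplies $q^n$ by $2\pi
  i\sum_jn_j$, so it is bijective on $\mm$. The only candidate is
  $f=\partial^{-1}\sum_jf_j$. It works, because
  $\partial(\partial_lf-f_l)=\sum_j(\partial_lf_j-\partial_jf_l)=0$.
\end{proof}

Let $\UU$ be the group of operators $g=1+g_1+\dots+g_k$ with $g_\ell$
of degree $2\ell$. Only the identity of $\UU$ fixes $F$. By block
triangular factorization, $g\mapsto gF$ is a holomorphic chart of the
flag manifold around $F$. Let $g^*\in\UU$ be the inverse of the
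$Q$-adjoint of $g$. The $Q$-orthogonal of $gF^p$ is $g^*F^{k-p+1}$, so
$gF\in\DC$ if and only if $g^*=g$. Thus a horizontal germ can be
written uniquely as
\begin{equation}
  \label{eq:E}
  \Phi\ =\ EF,\qquad E(z)\ =\ e^{N(z)}G(q)\ \in\ \UU,
\end{equation}
where $G$ is holomorphic, $G(0)=1$ and $G^*=G$.

Let $\XX$ be the set of maps $X=N(z)+\Gamma(q)$ such that $\Gamma$ is
$Q$-skew of degree $2$ with entries in $\mm$, and $dX\wedge dX=0$. The
last condition says that the operators $\partial_jX$ commute. The
recursion in the next proof is that of \cite[Theorem~2.7]{CF1}.

\begin{proposition}
  \label{prop:horizontal}
  The map $\Phi\mapsto X:=E_1$ is a bijection from horizontal germs
  onto $\XX$, and $dE=E\,dX$. The germ $e^{N(z)}F$ corresponds to
  $X=N(z)$.
\end{proposition}

\begin{proof}
  Let $E=e^{N(z)}G(q)$ be $\UU$-valued and put $X=E_1=N(z)+G_1$. The
  map $EF$ is horizontal if and only if $E^{-1}dE$ sends each $F^p$ to
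  $F^{p-1}$, that is, has no component of degree greater than $2$. The
  only other component of $E^{-1}dE$ is $dX$. So horizontality is the
  equation $dE=E\,dX$. Differentiating it gives $dX\wedge dX=0$, and
  $G^*=G$ implies that $G_1$ is $Q$-skew. Hence $X\in\XX$ for a
  horizontal germ.

  Conversely, let $X\in\XX$ and put $\Theta:=\sum_jN_j\,dz_j$. With
  $G_0=1$, the equation $dE=E\,dX$ reads
  \begin{equation*}
    dG_{\ell+1}\ =\ G_\ell\,dX-\Theta\,G_\ell\qquad(\ell\geq 0),
  \end{equation*}
  and $G_1,\dots,G_k$ are to have entries in $\mm$. For $\ell=0$ this
  says $G_1=\Gamma$. Once $G_1,\dots,G_\ell$ are found, the right side
  has coefficients in $\mm$, and its differential is
  \begin{equation*}
    dG_\ell\wedge dX+\Theta\wedge dG_\ell
    \ =\ G_{\ell-1}\,dX\wedge dX-\Theta\wedge\Theta\,G_{\ell-1}\ =\ 0 .
  \end{equation*}
  By Lemma~\ref{le:poincare} there is exactly one solution $G$. Since
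  $dX$ is $Q$-skew, $E^*=e^{N(z)}G^*$ also satisfies $dE^*=E^*dX$.
  Uniqueness gives $G^*=G$, so $EF$ takes values in $\DC$. If
  $\Gamma=0$, the solution is $G=1$.
\end{proof}

A real, $Q$-skew operator $N$ of degree $2$ is \emph{Lefschetz} if
$N^{k-2p}\colon V_{2p}\to V_{2k-2p}$ is bijective whenever $2p\leq k$.
It \emph{polarizes} $V$ if, in addition, the symmetric forms
\begin{equation}
  \label{eq:primitive}
  Q(\,\cdot\,,N^{k-2p}\,\cdot\,)\quad\text{on}\quad
  V_\R\cap V_{2p}\cap\ker N^{k-2p+1}
\end{equation}
are positive definite. In other words, $N$ polarizes the mixed Hodge
structure with $I^{a,a}=V_{2k-2a}$. The next lemma is standard; compare
\cite[\S6]{Sc}.

\begin{lemma}
  \label{le:sl2}
  If $N$ is Lefschetz, then $e^{iN}F$ is nondegenerate. It lies in $D$
  if and only if $N$ polarizes $V$.
\end{lemma}

\begin{proof}
  Take the Lefschetz decomposition and diagonalize the forms
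  \eqref{eq:primitive}. This writes $V$ as a $Q$-orthogonal sum of
  $N$-stable subspaces with real bases $u,Nu,\dots,N^\ell u$, where
  $u\in V_{2p}$, $\ell=k-2p$ and $c:=Q(u,N^\ell u)=\pm1$. It suffices
  to show that on each summand $e^{iN}F$ is a Hodge structure polarized
  by $cQ$.

  For $k=\ell=c=1$, the line $e^{iN}F^1$ is spanned by $v=u+iNu$, and
  $-h(v,v)=2$, as required. Any summand, with its operator $N$ and its
  filtration, is a Tate twist of the $\ell$-th symmetric power of this
  example. A form that pairs only complementary degrees, and for which
  $N$ is skew, is determined by its value on $(u,N^\ell u)$. So $cQ$ is
  a positive multiple of the polarization of the symmetric power.
\end{proof}

\begin{theorem}
  \label{th:positivity}
  Suppose that $N(y)$ is Lefschetz for all $y\in\CC$, and let $\Phi$ be
  a horizontal germ. Then $\Phi(z)\in D$ for $\im z\gg0$ if and only if
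  $N(y)$ polarizes $V$ for all $y\in\CC$.
\end{theorem}

\begin{proof}
  Write $\Phi=EF$ as in \eqref{eq:E}, on a polydisk where $G$ is
  bounded. For $n\in\Z^r$ we have $E(z+n)=e^{N(n)}E(z)$ with
  $e^{N(n)}\in G_\R$, so the condition $\Phi(z)\in D$ is periodic.

  \emph{Step 1: rays.} For $t\geq1$ let $\lambda_t$ act on $V_{2p}$ by
  $t^{k/2-p}$. Then $\lambda_t\in G_\R$, $\lambda_tF=F$, and
  \begin{equation*}
    \lambda_tE(z)\lambda_t^{-1}\ =\
    e^{N(z/t)}\bigl(1+t^{-1}G_1(q)+\dots+t^{-k}G_k(q)\bigr).
  \end{equation*}
  Fix $b\in\R^r$ and let $z=x+i(b+ty)$. As $t\to\infty$,
  \begin{equation}
    \label{eq:ray}
    \lambda_tE(z)\lambda_t^{-1}\ \to\ e^{iN(y)},\qquad
    \lambda_t\Phi(z)\ \to\ e^{iN(y)}F,
  \end{equation}
  uniformly for $x\in[0,1]^r$ and $y$ in a compact subset of $\CC$.

  If $\Phi(z)\in D$ for $\im z\gg0$, then $e^{iN(y)}F$ is a limit of
  points of $D$. By \eqref{eq:closed} and Lemma~\ref{le:sl2}, $N(y)$
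  polarizes $V$. This proves one implication.

  Assume from now on that every $N(y)$ polarizes $V$, so that
  $e^{iN(y)}F\in D$. Apply \eqref{eq:ray} with $b=0$ and
  $y=(1,\dots,1)$. Since $D$ is open, a large multiple $w$ of
  $(1,\dots,1)$ has the property that $\Phi(x+itw)$ is defined and lies
  in $D$ for all $x\in\R^r$ and $t\geq1$. Hence $w$ belongs to
  \begin{equation*}
    S\ :=\ \{\,y\in\CC\ :\ \Phi(x+i(w+ty))\in D
    \text{ for all }x\in\R^r,\ t\geq0\,\}.
  \end{equation*}
  The set $S$ is open. Indeed, \eqref{eq:ray} with $b=w$ gives a $t_0$
  such that the condition holds for $t\geq t_0$ and all $y$ near a
  given point of $S$. The remaining pairs $(x,t)$ form a compact set
  modulo $\Z^r$, and $D$ is open.

  \emph{Step 2: a bound independent of the ray.} Fix a homogeneous
  basis $\{T_a\}$ of $V$, and for $g\in\aut(V,Q)$ put
  \begin{equation*}
    \rho(g)\ :=\ \prod_{p=1}^k\,
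    \bigl|\det\bigl(h(gT_a,gT_b)\bigr)_{T_a,T_b\in F^p}\bigr| .
  \end{equation*}
  The function $\rho$ is continuous and left $G_\R$-invariant, and
  $\rho(g)>0$ exactly when $gF$ is nondegenerate. In particular
  $\rho(E(z))$ is periodic, and
  \begin{equation*}
    \mu\ :=\ \min_{x\in\R^r}\rho(E(x+iw))\ >\ 0 .
  \end{equation*}
  Since $\det\lambda_t=1$ and $F^p$ carries the largest eigenvalues of
  $\lambda_t$, we have $\det(\lambda_t|_{F^p})\geq1$. Therefore
  \begin{equation}
    \label{eq:growth}
    \rho(E)\ =\ \rho(\lambda_tE)\ \geq\ \rho(\lambda_tE\lambda_t^{-1}).
  \end{equation}

  For $y\in S$ and $x\in\R^r$ consider the continuous function
  \begin{equation*}
    f(\zeta)\ :=\ -\log\rho\bigl(E(x+iw+\zeta y)\bigr),
    \qquad\im\zeta\geq0 .
  \end{equation*}
  It is subharmonic for $\im\zeta>0$ by Lemma~\ref{le:subharmonic}, and
  at most $-\log\mu$ on the real axis. It is also bounded above. For
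  large $\im\zeta$ this follows from periodicity, \eqref{eq:growth} and
  \eqref{eq:ray}, since $\rho(e^{iN(y)})>0$. On the remaining strip it
  follows from periodicity and compactness. Apply the maximum principle
  to $f-\varepsilon\log|\zeta+i|$ and let $\varepsilon\downarrow0$. We
  obtain $f\leq-\log\mu$, and so
  \begin{equation}
    \label{eq:bound}
    \rho\bigl(E(x+i(w+ty))\bigr)\ \geq\ \mu
    \qquad(x\in\R^r,\ t\geq0,\ y\in S).
  \end{equation}

  \emph{Step 3: conclusion.} Let $y\in\CC$ be a limit of points of $S$.
  By continuity \eqref{eq:bound} holds for $y$. Each
  $\Phi(x+i(w+ty))$ is then a nondegenerate limit of points of $D$, so
  $y\in S$ by \eqref{eq:closed}. Thus $S$ is nonempty, open and closed
  in $\CC$, and $S=\CC$. This means that $\Phi(z)\in D$ whenever $\im
  z_j>w_j$ for all $j$.
\end{proof}

\section{Frobenius modules}
\label{sec:frobenius}

We recall the definitions of \cite[\S3]{CF2}. Let
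$V=\oplus_{p=0}^kV_{2p}$ be graded over $\R$. Let $\CB$ be a real,
symmetric, nondegenerate form with $\CB(V_{2p},V_{2p'})=0$ for
$p+p'\neq k$. The rule
\begin{equation}
  \label{eq:QB}
  Q(u,v)\ =\ (-1)^{k+p}\,\CB(u,v)\qquad(u\in V_{2p})
\end{equation}
matches such forms with the forms $Q$ of
Section~\ref{sec:degenerations}. An operator of degree $2$ is
$\CB$-symmetric if and only if it is $Q$-skew.

\begin{definition}
  A real \emph{Frobenius module} $(V,\CB,e,*)$ of weight $k$ consists
  of $(V,\CB)$, a real vector $e\neq0$ spanning $V_0$, and a real,
  graded action $*$ of $\sym V_2$ on $V$, in which each $v\in V_2$ acts
  $\CB$-symmetrically and satisfies $v*e=v$. A \emph{framing} is a real
  basis $T_1,\dots,T_r$ of $V_2$ such that, with $N_j:=T_j*{}$, the
  operator $N(y)$ polarizes $V$ for every $y\in\CC$.
\end{definition}

The individual $N_j$ need not polarize $V$. Note that a framed
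Frobenius module is the same thing as the data
$(V_\bullet,Q,N_1,\dots,N_r)$ of Section~\ref{sec:degenerations}
together with a real generator $e$ of the line $V_0$, subject to
\begin{equation}
  \label{eq:framed}
  \{N_je\}\text{ is a basis of }V_2,\qquad
  N(y)\text{ polarizes $V$ for all }y\in\CC .
\end{equation}
Indeed, one recovers the module by letting $T_j:=N_je$ act as $N_j$.

Extend $T_0:=e,\,T_1,\dots,T_r$ to a homogeneous basis $\{T_a\}$ of
$V$, with linear coordinates $z_a$ and derivatives $\partial_a$. Let
$\ti a$ be the degree of $T_a$. The indices $j,l$ will run from $1$ to
$r$. The \emph{classical potential} is the cubic form $\phi_0$, built
from the monomials $z_jz_az_b$ with $\ti a+\ti b=2k-2$, for which
$\partial_j\partial_a\partial_b\phi_0=\CB(T_j*T_a,T_b)$.

\begin{definition}
  \label{def:potential}
  A \emph{correction} is a function of the form
  \begin{equation*}
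    \phi_\hbar\ =\ \sum_{\ti a=2k-4}z_a\,\phi^a\ +
    \sum_{\substack{2<\ti a<2k-4\\ \ti a+\ti b=2k-2}}z_az_b\,\phi^{ab},
    \qquad\phi^a,\phi^{ab}\in\mm,
  \end{equation*}
  if $k>3$. It is any element of $\mm$ if $k=3$, and it is zero if
  $k\leq2$. Given $\phi=\phi_0+\phi_\hbar$, define operators
  $A_j=T_j\cdot_q{}$ of degree $2$ by
  \begin{equation*}
    \CB(A_jT_a,T_b)\ =\ \partial_j\partial_a\partial_b\phi
    \qquad(\ti a+\ti b=2k-2).
  \end{equation*}
  We call $\phi$ a \emph{quantum potential} if the $A_j$ commute.
\end{definition}

In a $\CB$-self-dual basis, the entries of $A_jA_l=A_lA_j$ are the
graded WDVV equations of \cite[Definition~3.4]{CF2}.

To a correction we attach the operator $\Gamma$ of degree $2$ given by
\begin{equation}
  \label{eq:gamma}
  \CB(\Gamma T_a,T_b)\ =\ \partial_a\partial_b\phi_\hbar
  \qquad(\ti a+\ti b=2k-2),
\end{equation}
and we put $X:=N(z)+\Gamma$. Then $A_j=\partial_jX$.

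\begin{proposition}
  \label{prop:potentials}
  The map $\phi\mapsto X$ is a bijection from quantum potentials onto
  \begin{equation*}
    \XX_0\ :=\ \Bigl\{\,X\in\XX\ :\ X(z)\,e=\sum_jz_jT_j\,\Bigr\}.
  \end{equation*}
\end{proposition}

\begin{proof}
  We claim that \eqref{eq:gamma} identifies corrections with the
  $\CB$-symmetric operators $\Gamma$ of degree $2$, with entries in
  $\mm$, such that
  \begin{equation}
    \label{eq:conditions}
    \Gamma e=0,\qquad(\partial_j\Gamma)T_l=(\partial_l\Gamma)T_j .
  \end{equation}
  The symmetric form $\CB(\Gamma\,\cdot\,,\,\cdot\,)$ is given by its
  blocks on $V_{2p}\times V_{2p'}$, where $p+p'=k-1$ and $p\leq p'$.

  For $p=0$, the block \eqref{eq:gamma} vanishes. This is the first
  condition in \eqref{eq:conditions}. When $k\leq2$ there is no other
  block.

  For $p=1$, the second condition says that the forms $\sum_j\CB(\Gamma
  T_j,T_a)\,dz_j$, $\ti a=2k-4$, are closed. By
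  Lemma~\ref{le:poincare}, it holds if and only if they equal $d\phi^a$
  for unique $\phi^a\in\mm$. When $k>3$ this is \eqref{eq:gamma}. When
  $k=3$ the block must also be symmetric. That means that
  $\sum_a\phi^adz_a$ is closed, hence equal to $d\phi_\hbar$ for a
  unique $\phi_\hbar\in\mm$, which is again \eqref{eq:gamma}.

  For $p\geq2$, the entries \eqref{eq:gamma} are $\phi^{ab}+\phi^{ba}$.
  They are subject only to symmetry, and they determine the second sum
  in $\phi_\hbar$. The claim follows.

  Now $\Gamma e=0$ is the condition $Xe=\sum_jz_jT_j$, and the $A_j$
  commute if and only if $dX\wedge dX=0$. These two conditions imply
  the second one in \eqref{eq:conditions}. Indeed,
  $A_jT_l=A_jA_le$ and $N_jT_l=N_jN_le$ are then both symmetric in $j$
  and $l$, and their difference is $(\partial_j\Gamma)T_l$.
\end{proof}

\section{Correspondence}
\label{sec:correspondence}

We can now prove \cite[Theorem~4.1]{CF2}.

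\begin{theorem}[Cattani--Fernandez]
  \label{th:main}
  The following two kinds of data are in natural bijection:
  \begin{itemize}
  \item a framed Frobenius module $(V,\CB,e,*)$ of weight $k$ with a
    quantum potential $\phi$;
  \item a germ of a polarized variation of Hodge structure of weight
    $k$ on $V$, at a maximally unipotent boundary point, whose limiting
    mixed Hodge structure is of Hodge-Tate type and split over $\R$,
    with a nonzero real vector $e\in F^k$.
  \end{itemize}
  The classical potential of a module corresponds to the nilpotent
  orbit $e^{N(z)}F$, where $N_j=T_j*{}$.
\end{theorem}

\begin{proof}
  Given a variation $\Phi$ as in the statement, put
  $V_{2p}:=I^{k-p,k-p}$. This grading is real, and the $N_j$ have
  degree $2$. We have $Q(I^{a,a},I^{b,b})=0$ for $a+b>k$ because
  $F\in\DC$, and for $a+b<k$ because $Q(W_{2a},W_{2b})=0$. So we are in
  the setting of Section~\ref{sec:degenerations}, and $\Phi$ is a
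  horizontal germ. Each $N(y)$, $y\in\CC$, is Lefschetz by the
  definition of $W$, and so polarizes $V$ by
  Theorem~\ref{th:positivity}. Together with maximal unipotency this
  gives \eqref{eq:framed}. Thus the variation and $e$ determine a
  framed Frobenius module, which the substitutions \eqref{eq:change}
  leave unchanged.

  Conversely, fix a framed Frobenius module. By
  Theorem~\ref{th:positivity}, each of its horizontal germs is a
  polarized variation with monodromy logarithms $N_j$ and limiting
  filtration $F$. Since $N(y)$ is Lefschetz, $W_l=\oplus_{2a\leq
    l}V_{2k-2a}$, and so $I^{a,a}=V_{2k-2a}$. The variation is
  therefore of the required kind, and it determines the given module.
  Hence the germs of variations attached to this module are precisely
  its horizontal germs, taken modulo \eqref{eq:change}.

  By Proposition~\ref{prop:horizontal}, horizontal germs correspond to
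  elements $X\in\XX$. The matrix $E(z)\in\UU$ depends only on the
  filtration $\Phi(z)$, so a change of coordinates acts on $X=E_1$ just
  by substitution. Moreover,
  \begin{equation*}
    X(z)\,e\ =\ \sum_j\bigl(z_j+\gamma_j(q)\bigr)T_j
  \end{equation*}
  for unique $\gamma_j\in\mm$. So exactly one substitution
  \eqref{eq:change} brings $X$ into $\XX_0$, namely the one that takes
  the $z_j+\gamma_j(q)$ as new coordinates. (These are the canonical
  coordinates.) The germs of variations attached to the module thus
  correspond to $\XX_0$, and by Proposition~\ref{prop:potentials} to
  its quantum potentials. Finally, $\phi_0$ corresponds to $X=N(z)$,
  and hence to $e^{N(z)}F$.
\end{proof}

The bijection is the same as that of \cite{CF2}, since $\Gamma=G_1$ is
the degree $2$ component of $\log G$, denoted there by $\Gamma_{-1}$,
and it is tied to $\phi$ by the same formula \eqref{eq:gamma}.

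\section{$A$-model variation}
\label{sec:a_model}

Let $\phi$ be a quantum potential, with associated $X$, $E$ and $\Phi$.
Give the trivial bundle with fiber $V$ over a small punctured polydisk
the constant filtration $F$, the constant form $Q$, and the connection
$\nabla:=d+\sum_jA_j\,dz_j=d+dX$. Since $dE=E\,dX$, every section $s$
satisfies
\begin{equation}
  \label{eq:gauge}
  d(Es)\ =\ E\,\nabla s .
\end{equation}
So the flat sections are $E^{-1}v=G(q)^{-1}e^{-N(z)}v$ for $v\in V$.
Those with $v\in V_\R$ define a flat real structure. These data form
the \emph{$A$-model variation} of $\phi$, and we recover the main
statement of \cite[\S5]{CF2}.

\begin{corollary}
  Near the origin, the $A$-model variation of $\phi$ is a polarized
  variation of Hodge structure, isomorphic to the one given by
  Theorem~\ref{th:main}.
\end{corollary}

\begin{proof}
  By \eqref{eq:gauge}, $E$ carries $\nabla$ to $d$. It preserves $Q$,
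  and it carries the real structure to $V_\R$ and the filtration $F$ to
  $\Phi$.
\end{proof}

\end{document}
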